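\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\E{{\mathbb E}}
\newcommand\W{{\mathcal W}}
\newcommand\cP{{\mathcal P}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\hU{\widehat U}
\newcommand\nue{\nu_{\rm ess}}
\newcommand\spec{{\rm spec}}
\newcommand\spess{{\rm spec}_{\rm ess}}
\newcommand\spp{{\rm spec}_{\rm point}}
\newcommand\sw{\sigma^{\sf w}}
\DeclareMathOperator\im{im}
\DeclareMathOperator\dist{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
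\numberwithin{equation}{section}

\begin{document}

\title[Limit Operators without Richness]{Limit Operators without Richness:\\ Fredholmness, Invertibility at Infinity,\\ and the Favard Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit operator theory of band-dominated operators on $\ell^p(\Z^N,U)$, with $U$ a Banach space, rests on a compactness hypothesis called richness. We determine what remains true without it. Letting limit operators act on sequences with values in an ultrapower of $U$, we obtain a Fredholm criterion and a formula for the essential spectrum of every band-dominated operator, for all $p$, $N$ and $U$. The corresponding criterion for invertibility at infinity turns out to depend on the geometry of $U$: for $U=L^q$ it holds if and only if $q\in\{1,2,\infty\}$. For $N=1$ we show that the Favard condition characterises Fredholmness of $I+K$ as soon as the entries of $K$ are uniformly compact. When they are collectively compact, the ultrapower can be avoided by using weak limit operators. For this class, that settles a problem of Chandler-Wilde and Lindner.
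\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $U$ be a complex Banach space and $N\in\N$. Put $Y^p(U)=\ell^p(\Z^N,U)$ for $1\le p\le\infty$ and $Y^0(U)=c_0(\Z^N,U)$, and let $Y$ be any one of these spaces. A \emph{band operator} on $Y$ is given by a matrix $[a_{ij}]$ with uniformly bounded entries $a_{ij}\in L(U)$ and finitely many non-zero diagonals. The norm closure of the band operators is the algebra $BDO(Y)$ of \emph{band-dominated operators}. It contains the \emph{Wiener algebra} $\W$, defined by $\sum_k\sup_j\|a_{j+k,j}\|<\infty$. It also contains, as an ideal, the closure $K(Y,\cP)$ of the matrices with finitely many non-zero entries. An operator $A$ is \emph{invertible at infinity} if it has a \emph{regulariser}, that is, a $B\in L(Y)$ with $AB-I,\,BA-I\in K(Y,\cP)$.

A limit operator of $A\in BDO(Y)$, in the classical sense, is an entrywise norm limit of matrices $[a_{i+h(n),j+h(n)}]$ with $|h(n)|\to\infty$. The set of these limits is $\sigma^{\sf op}(A)$, and $A$ is \emph{rich} if every such sequence $h$ has a subsequence that produces a limit. The main results of the memoir \cite{CL} by Chandler-Wilde and Lindner concern rich operators. Such an operator is invertible at infinity iff its limit operators are invertible with uniformly bounded inverses \cite[Theorem 6.28]{CL}. If moreover $A=I+K\in\W$, the entries of $K$ are collectively compact, and $A$ has a preadjoint, then
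\begin{equation}\label{eq:old}
\spess(A)=\bigcup_{B\in\sigma^{\sf op}(A)}\spec(B)
\end{equation}
for every $p$ \cite[Corollary 6.45]{CL}. Here $\spess(A)$ is the set of $\lambda$ for which $\lambda I-A$ is not Fredholm. If in addition $N=1$, or $A$ is almost periodic, then Fredholmness is equivalent to the \emph{Favard condition} that all limit operators be injective on $Y^\infty(U)$ \cite[Theorems 6.31 and 6.38, Corollary 6.48]{CL}.

Richness is automatic if $\dim U<\infty$. Otherwise it is a strong restriction, since it forces each diagonal of $A$ to be relatively compact in norm. On $L^q(\R)\cong\ell^q(\Z,L^q(0,1))$ it excludes multiplication by $e^{it^2}$, and even the product of this operator with a convolution. Our aim is to remove this hypothesis wherever that is possible, and to show where it is not.

\subsection{A Brief History}
\textbf{Limit Operators.} The development from Favard and Muhamadiev, through Lange and Rabinovich, to the monograph \cite{RRS} is described in \cite[\S1.2]{CL}. Since then most of the side conditions have been eliminated. The need for a preadjoint was removed by Seidel and Silbermann; see the survey \cite{Se1}, which contributes to most of the open problems of \cite{CL}. Lindner and Seidel \cite{LS} proved that uniform boundedness of the inverses is automatic. Essential norms and pseudospectra are treated in \cite{HLS}, and metric spaces with property A in place of $\Z^N$ in \cite{SW,Zh}. The limit operator criteria in all of these papers assume richness.

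\textbf{The Favard Condition.} Its sufficiency for $N=1$ goes back to \cite{CL08}. Seidel \cite[Theorem 4.3]{Se2} showed that semi-Fredholm band-dominated operators are Fredholm if $N=1$ and $\dim U<\infty$. He observed that neither restriction can simply be dropped, and suggested an extension to $I+K$ with collectively compact entries.

\textbf{Ultrapowers.} Ultrafilters serve to label limit operators in \cite{SW}, and nonstandard analysis is used for scalar matrices in \cite{GQW}. Our use of them is different, in that we enlarge the space $U$. The device of detecting Fredholmness on a space of bounded sequences modulo relatively compact ones is due to Sadovskii \cite{Sa} and to Buoni, Harte and Wickstead \cite{BHW}.

\subsection{Summary and the Main New Results}
In Section \ref{sec:ultra} we attach to every $A\in BDO(Y)$ and \emph{every} sequence $h\to\infty$ a limit operator $A^h$ on $Y^p(\hU)$, where $\hU$ is an ultrapower of $U$. One further operator, $\widetilde A$, records the entries of $A$ modulo compact operators. In Section \ref{sec:fred} we prove that
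\[
\spess(A)=\spec(\widetilde A)\cup\bigcup_{h\to\infty}\spec(A^h)
\]
for every band-dominated operator and all $p$, $N$ and $U$ (Theorem \ref{thm:fred}).

It is natural to expect that, likewise, $A$ is invertible at infinity iff all $A^h$ are invertible. This is false. Section \ref{sec:inf} gives the correct criterion, which has one more condition. In Section \ref{sec:Lq} we show that, for infinite-dimensional $U=L^q(\mu)$, the extra condition is redundant precisely when $q\in\{1,2,\infty\}$ (Theorem \ref{thm:Lq}). For every other $q$ there is a counterexample with two non-zero diagonals.

In Section \ref{sec:favard} we prove, for $N=1$, that the Favard condition implies Fredholmness, with richness dropped and collective compactness weakened to uniform compactness. We also extend Seidel's theorem to this class (Theorem \ref{thm:favard}).

Problem 2 of \cite[Chapter 9]{CL} asks how much of the theory survives when limit operators are formed by strong convergence, on the original space $Y$. Section \ref{sec:weak} shows that, for $I+K$ with collectively compact entries, \eqref{eq:old} and the Favard criteria survive with no richness assumption of any kind (Theorem \ref{thm:weak}). Examples show that the compactness hypotheses of these last two theorems cannot be omitted.

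\section{Limit Operators on an Ultrapower}\label{sec:ultra}

We write $|m|$ for the maximum norm on $\Z^N$ and $V_kx(m)=x(m-k)$. By $P_F$ we denote multiplication by the characteristic function of $F\subset\Z^N$, and we put $P_n=P_{\{|m|\le n\}}$ and $Q_n=I-P_n$. The lower norms we need are
\[
\nu(A|F)=\inf\{\|Ax\|:x\in\im P_F,\ \|x\|=1\},\qquad \nu(A)=\nu(A|\Z^N),
\]
and $\nue(A)=\lim_{n\to\infty}\nu(A|\{|m|>n\})$. An operator is $\Phi_+$ if it has closed range and finite-dimensional kernel, $\Phi_-$ if its adjoint is $\Phi_+$, and semi-Fredholm in either case. For $p\ne\infty$ the dual $Y^*$ is again one of our spaces, with $U^*$ in place of $U$, and $A^*\in BDO(Y^*)$ if $A\in BDO(Y)$.

We use the following known facts about $A\in BDO(Y)$. None of them requires richness.
\begin{itemize}
\item[(F1)] Every regulariser of $A$, in particular an inverse, lies in $BDO(Y)$ \cite[Theorem 2.5]{HLS}. If $A$ is Fredholm, it has a regulariser $B$ for which $AB-I$ and $BA-I$ have finite rank \cite[Theorem 11 and Corollary 12]{Se1}.
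\item[(F2)] Restriction is an isometric isomorphism from $BDO(Y^\infty(U))$ onto $BDO(Y^0(U))$. It preserves invertibility, invertibility at infinity and Fredholmness, in both directions (\cite[Proposition 13]{Se1} and (F1)).
\item[(F3)] If $A\in\W$ is invertible for one $p$, then $A^{-1}\in\W$, so that $A$ is invertible for all $p$ \cite[Lemma 6.39]{CL}.
\item[(F4)] $A$ is a norm limit of band operators whose diagonals are scalar multiples of the corresponding diagonals of $A$ \cite[Remark 6.33]{CL}.
\item[(F5)] For each $\delta>0$ there is a $D$ such that every non-empty $F\subset\Z^N$ has a non-empty subset $F'$ of diameter at most $D$ with $\nu(A|F')\le\nu(A|F)+\delta$ \cite[Corollary 7]{LS}.
\end{itemize}
Let $\ph_r$ be multiplication by $\min(1,(2-|m|/r)_+)$. Approximation by band operators shows that the commutator $[A,\ph_r]$ tends to zero in norm as $r\to\infty$.

Fix a free ultrafilter $\omega$ on $\N$. `For most $n$' will mean for all $n$ in some member of $\omega$. The ultrapower $\hU$ consists of the classes $(u_n)_\omega$ of bounded sequences in $U$, normed by $\lim_\omega\|u_n\|$. It contains $U$ as the classes of constant sequences. A bounded sequence $(a_n)\subset L(U)$ acts termwise as an operator $(a_n)_\omega$ on $\hU$, whose norm and lower norm are the $\omega$-limits of those of $a_n$. Such operators are called \emph{internal}. They form a closed subalgebra of $L(\hU)$. The same remarks apply to finite matrices, since $\ell^p(F,\hU)$ is the ultrapower of $\ell^p(F,U)$ when $F$ is finite.

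\begin{Definition}
For a band operator $A$ and a sequence $h$ in $\Z^N$, let $A^h$ be the band operator on $Y^p(\hU)$ with entries $(a_{i+h(n),j+h(n)})_\omega$. Write $\widehat A$ for $A^h$ when $h\equiv0$. The entries of $\widehat A$ leave $U$ invariant, and $\widetilde A$ denotes the induced operator on $Y^p(\hU/U)$.
\end{Definition}

The norm of a band operator is the supremum of the norms of its finite sections. Hence $A\mapsto A^h$ and $A\mapsto\widetilde A$ are contractive unital homomorphisms, and we extend them by continuity to $BDO(Y)$. Both preserve membership of the Wiener algebra. If $h\to\infty$, meaning $|h(n)|\to\infty$, we call $A^h$ a \emph{generalised limit operator} of $A$. In that case $K^h=0$ for $K\in K(Y,\cP)$. By (F4), $\widetilde K=0$ whenever $K\in BDO(Y)$ has compact entries. If $\dim U<\infty$ then $\hU=U$, and $\widetilde A$ counts as invertible, with empty spectrum.

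Given $h$, we abbreviate $A_n=V_{-h(n)}AV_{h(n)}$. For a bounded sequence $(x_n)\subset Y$, let $(x_n)_\omega$ be the sequence $m\mapsto(x_n(m))_\omega$. It lies in $Y^p(\hU)$, or in $Y^\infty(\hU)$ if $p=0$, and has norm at most $\lim_\omega\|x_n\|$. We have
\begin{equation}\label{eq:basic}
A^h(x_n)_\omega=(A_nx_n)_\omega,\qquad \nu(A^h|F)=\lim_\omega\nu(A|h(n)+F)\quad\text{for finite }F.
\end{equation}
Both identities are immediate for band operators and pass to norm limits.

The nested localisation in the next proof is the idea of Lindner and Seidel \cite[Theorem 8]{LS}.

\begin{Lemma}\label{lem:min}
If $A\in BDO(Y)$ then $\nue(A)=\min_{h\to\infty}\nu(A^h)$. If $p\in\{0,\infty\}$ and $\nue(A)=0$, then some generalised limit operator of $A$ is not injective on $Y^\infty(\hU)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:basic}, $\nu(A^h|F)\ge\nue(A)$ for finite $F$ and $h\to\infty$. Applying (F5) to $A^h$ gives $\nu(A^h)\ge\nue(A)$.

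Let $D_j$ correspond to $\delta=2^{-j}$ in (F5). For each $n$, start from $\{|m|>n\}$ and apply (F5) with $j=n,n-1,\dots,1$ in turn. This gives non-empty sets $\{|m|>n\}\supset F_{n,n}\supset\dots\supset F_{n,1}$ such that $F_{n,j}$ has diameter at most $D_j$ and $\nu(A|F_{n,j})\le\nue(A)+2^{1-j}$. Choose $h(n)\in F_{n,1}$. Then $F_{n,j}\subset h(n)+\{|m|\le D_j\}$ for $n\ge j$. So \eqref{eq:basic} yields $\nu(A^h)\le\nue(A)+2^{1-j}$ for every $j$.

For the last assertion take unit vectors $x_n\in\im Q_n$ with $Ax_n\to0$, and points $h(n)$ with $\|x_n(h(n))\|\ge1/2$. Then $(V_{-h(n)}x_n)_\omega$ is a non-zero bounded solution of $A^hx=0$.
\end{proof}

\begin{Lemma}\label{lem:dual}
Let $p\ne\infty$, $A\in BDO(Y)$, and let $h$ be any sequence. Then $A^h$ is invertible iff $\nu(A^h)>0$ and $\nu((A^*)^h)>0$.
\end{Lemma}

\begin{proof}
The ultrapower of $U^*$ embeds isometrically in $(\hU)^*$. Under this embedding $(A^*)^h$ is a restriction of $(A^h)^*$, so the conditions are necessary.

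For sufficiency it is enough to show that $A^h$ has dense range. Let $0<c<\nu((A^*)^h)$. Let $y=(y_n)_\omega$, where the $y_n$ are unit vectors supported in a fixed finite set, and let $r$ be so large that $P_ry_n=y_n$. By \eqref{eq:basic}, the adjoint of $P_{2r}A_n:Y\to\im P_{2r}$ has lower norm greater than $c$ for most $n$. For these $n$ there are $x_n$ with $P_{2r}A_nx_n=y_n$ and $\|x_n\|\le1/c$. Then $x=(x_n)_\omega$ satisfies $\ph_rA^hx=y$, and therefore
\[
\|A^h\ph_rx-y\|\le\|[A^h,\ph_r]\|/c .
\]
The right-hand side tends to zero as $r\to\infty$, and $\ph_rx$ has finite support.
\end{proof}

Applying Lemma \ref{lem:min} to $A$ and to $A^*$, we obtain the following.

\begin{Corollary}\label{cor:all}
Let $A\in BDO(Y)$. For $p\ne\infty$, all generalised limit operators of $A$ are invertible iff $\nue(A)>0$ and $\nue(A^*)>0$. For every $p$, if they are all invertible then $\max_{h\to\infty}\|(A^h)^{-1}\|=1/\nue(A)<\infty$.
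\end{Corollary}

\begin{Remark}\label{rem:rich}
If $A$ is rich, the entries of $A_n$ converge in norm along $\omega$. The generalised limit operators are then exactly the operators $\widehat B$ with $B\in\sigma^{\sf op}(A)$. By Lemma \ref{lem:dual}, $\widehat B$ is invertible only if $B$ is. Conversely, if $B$ is invertible then $\widehat B$ has the inverse $\widehat{B^{-1}}$, whose entries are internal.
\end{Remark}

\section{Fredholmness and the Essential Spectrum}\label{sec:fred}

Recall that an operator $A$ fails to be $\Phi_+$ iff there is a bounded sequence $(x_n)$ with $Ax_n\to0$ and $\|x_n-x_k\|\ge1$ for $n\ne k$. We call such a sequence \emph{singular}.

\begin{Lemma}\label{lem:phi}
Let $A\in BDO(Y)$.
\begin{itemize}
\item[(i)] If $\nue(A)>0$ and $\widetilde A$ is injective, then $A$ is $\Phi_+$.
\item[(ii)] If $p\ne\infty$, $\nue(A^*)>0$ and $\widetilde A$ has dense range, then $A$ is $\Phi_-$.
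\end{itemize}
\end{Lemma}

\begin{proof}
(i) Suppose $(x_n)$ is singular for $A$, and let $0<c<\nue(A)$. For large $r$,
\begin{equation}\label{eq:tail}
c\|Q_{2r}x_n\|\le\|A(I-\ph_r)x_n\|\le\|Ax_n\|+\|[A,\ph_r]\|\,\|x_n\|.
\end{equation}
Hence $x=(x_n)_\omega$ belongs to $Y^p(\hU)$, also when $p=0$. Since $\widehat Ax=0$, the image of $x$ in $Y^p(\hU/U)$ lies in $\ker\widetilde A=\{0\}$. This means that $x_n(m)$ converges in $U$ along $\omega$ for each $m$. Together with \eqref{eq:tail}, it follows that $\|x_n-x_k\|<1$ for all $n,k$ in some member of $\omega$. This is a contradiction.

(ii) Suppose $(f_n)$ is singular for $A^*$. Its weak$^*$ limit along $\omega$ lies in $\ker A^*$. After subtracting this limit we may assume it is zero. Then each component of $f=(f_n)_\omega$ is a functional on $\hU$ that vanishes on $U$. So $f$ is a functional on $Y^p(\hU/U)$, and by \eqref{eq:basic} it annihilates the range of $\widetilde A$. Thus $f=0$, that is, $f_n(m)\to0$ along $\omega$ for each $m$. Estimate \eqref{eq:tail} for $A^*$ now gives the same contradiction.
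\end{proof}

For $B$ in the Wiener algebra over a space $Z$, let $\spp^\infty(B)$ be its set of eigenvalues on $Y^\infty(Z)$. Let $\spp^1(B^*)$ be the set of eigenvalues of its adjoint on $Y^1(Z^*)=Y^0(Z)^*$.

\begin{Theorem}\label{thm:fred}
Let $U$ be any complex Banach space, $N\in\N$, $p\in\{0\}\cup[1,\infty]$ and $A\in BDO(Y^p(U))$. Put $\Sigma(A)=\{\widetilde A\}\cup\{A^h:h\to\infty\}$. Then $A$ is Fredholm iff every $B\in\Sigma(A)$ is invertible, so that
\begin{equation}\label{eq:spess}
\spess(A)=\bigcup_{B\in\Sigma(A)}\spec(B).
\end{equation}
If $A\in\W$ then, for every $p$,
\begin{equation}\label{eq:spp}
\spess(A)=\bigcup_{B\in\Sigma(A)}\big[\spp^\infty(B)\cup\spp^1(B^*)\big].
\end{equation}
\end{Theorem}

\begin{Remark}
Compared with \cite[Corollary 6.45]{CL}, formula \eqref{eq:spess} needs no richness, no compactness of entries, and no membership of $\W$. That $\spess(A)$ is independent of $p$ for $A\in\W$ is known \cite[Theorem 3]{Se1}.
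\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:fred}]
By (F2) we may assume $p\ne\infty$. If $A$ is Fredholm, let $C$ be the regulariser provided by the second part of (F1). Then $C^h$ inverts $A^h$ and $\widetilde C$ inverts $\widetilde A$. The converse follows from Corollary \ref{cor:all} and Lemma \ref{lem:phi}.

Let $A\in\W$. By (F3), the set \eqref{eq:spess} is independent of $p$ and contains the right-hand side of \eqref{eq:spp}. Suppose $0$ is not in that right-hand side, and take $p=0$. Lemma \ref{lem:min} gives $\nue(A)>0$. So each generalised limit operator is bounded below, and it has dense range, whence it is invertible. Also $\widetilde A$ is injective with dense range. By Corollary \ref{cor:all} and Lemma \ref{lem:phi}, $A$ is Fredholm. Applying this to $\lambda I-A$ proves \eqref{eq:spp}.
\end{proof}

\section{Invertibility at Infinity}\label{sec:inf}

Fredholmness can be verified by estimates, whereas invertibility at infinity requires a linear regulariser. Although the entries of $A^h$ are internal, those of its inverse need not be. The next theorem shows that this is the only obstruction. The patching of local inverses in its proof is the classical construction of Simonenko, as used in \cite{RRS}.

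\begin{Theorem}\label{thm:inf}
An operator $A\in BDO(Y)$ is invertible at infinity iff, for every $h\to\infty$, $A^h$ is invertible and all entries of $(A^h)^{-1}$ are internal.
\end{Theorem}

\begin{proof}
If $B$ is a regulariser then $B\in BDO(Y)$ and $(A^h)^{-1}=B^h$. This proves necessity.

For sufficiency, use Corollary \ref{cor:all} to choose $M>\max_h\|(A^h)^{-1}\|$, and put $\eps=5^{-N}/4$. Fix $r\in\N$, and let $\chi_k$ and $\chi_k'$ be the projections onto the cubes with centre $k$ and radii $r$ and $2r$. Call $k\in\Z^N$ \emph{good} if there is an $S_k\in L(Y)$ with
\[
\|S_k\|\le M,\qquad\|(S_kA-I)\chi_k\|<\eps .
\]
We claim that all but finitely many $k$ are good. Otherwise take $h\to\infty$ with no $h(n)$ good, and put $C=(A^h)^{-1}$. For large $R$,
\[
\|(P_RCP_RA^h-I)P_r\|=\|P_RCQ_RA^hP_r\|<\eps .
\]
By hypothesis $P_RCP_R=(C_n)_\omega$ for certain matrices $C_n=P_RC_nP_R$ over $L(U)$. For most $n$ we then have $\|C_n\|\le M$ and $\|(C_nA_n-I)P_r\|<\eps$. So $h(n)$ is good, a contradiction.

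For $k\in r\Z^N$ let $\psi_k$ be multiplication by $\prod_i(1-|m_i-k_i|/r)_+$, so that $\sum_k\psi_k=I$. Put $S=\sum'\chi_kS_k\psi_k$, where the prime denotes summation over the good $k\in r\Z^N$. The projections $\chi'_k$ with $k$ in one class modulo $5r\Z^N$ have disjoint supports. Hence
\begin{equation}\label{eq:overlap}
\Big\|\sum\nolimits'\chi_k'T_k\chi_k'\Big\|\le5^N\sup_k\|T_k\|
\end{equation}
for any operators $T_k$. In particular, $S$ is a band operator with $\|S\|\le5^NM$.

Take a band operator $A'$, independent of $r$, with $M\|A-A'\|<\eps$. Then
\[
E:=SA-\sum\nolimits'\psi_k=S(A-A')+\sum\nolimits'\chi_k(S_kA'-I)\psi_k+\sum\nolimits'\chi_kS_k[\psi_k,A'] .
\]
Once $r$ exceeds the band width of $A'$, we have $[\psi_k,A']=[\psi_k,A']\chi_k'$, and this commutator has norm $O(1/r)$ uniformly in $k$. So \eqref{eq:overlap} gives $\|E\|\le\frac14+\frac12+O(1/r)<1$ for large $r$.

Since $I-\sum'\psi_k\in K(Y,\cP)$, the operator $D=(I+E)^{-1}S\in BDO(Y)$ satisfies $DA-I\in K(Y,\cP)$. Thus $D^h=(A^h)^{-1}$, and $(AD-I)^h=0$ for all $h\to\infty$. Every diagonal of $AD-I$ therefore tends to zero at infinity, and $AD-I\in K(Y,\cP)$ by (F4).
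\end{proof}

By Remark \ref{rem:rich}, this contains the theorem of \cite{LS}. Combined with (F3), it also removes richness from the equivalence of (i) and (ii) in \cite[Theorem 6.40]{CL}.

\begin{Corollary}\label{cor:pind}
For $A\in\W$, invertibility at infinity does not depend on $p$.
\end{Corollary}

\section{Operators on $\ell^p(\Z^N,L^q)$}\label{sec:Lq}

We now decide when the condition on the entries of the inverses is redundant, for the spaces $U$ that arise from operators on $L^q(\R^N)$.

\begin{Theorem}\label{thm:Lq}
Let $U=L^q(\mu)$ be infinite-dimensional, with $\mu$ $\sigma$-finite and $1\le q\le\infty$. For each $N\in\N$ and $p\in\{0\}\cup[1,\infty]$ the following statements are equivalent.
\begin{itemize}
\item[(a)] Every $A\in BDO(Y^p(U))$ whose generalised limit operators are all invertible is invertible at infinity.
\item[(b)] $q\in\{1,2,\infty\}$.
\end{itemize}
For all other $q$, statement (a) fails for a band operator with two non-zero diagonals.
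\end{Theorem}

The counterexample takes two lemmas. The first is suggested by the theory of exponential dichotomies on a half-line, where the stable subspace is assumed to be complemented \cite{MS}.

\begin{Lemma}\label{lem:tower}
Let $H$ and $Z_k$, $k\ge0$, be Banach spaces. Let $R_k:Z_k\to Z_{k+1}$ and $\pi_k:Z_k\to H$ be linear contractions such that:
\begin{itemize}
\item[(i)] $\pi_{k+1}R_k=\pi_k$, and $\|R_kz\|\le\frac12\|z\|$ for $z\in\ker\pi_k$;
\item[(ii)] every $y\in H$ equals $\pi_0z$ for some $z$ with $\|z\|\le2\|y\|$;
\item[(iii)] no $\pi_k$ has a bounded linear right inverse;
\item[(iv)] there are uniformly bounded operators $i_k:Z_k\to U$ and $j_k:U\to Z_k$ with $j_ki_k=I$.
\end{itemize}
Then there is a band operator $A$ on $Y^2(U)$, with two non-zero diagonals, which satisfies $\nu(A)>0$ and $\nue(A^*)>0$ but is not invertible at infinity.
\end{Lemma}

\begin{proof}
Let $\cZ$ be the $\ell^2$-sum of the $Z_k$, and let $\beta=3/2$. Define $T\in L(\cZ)$ by
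\[
(Tz)_0=z_0,\qquad (Tz)_k=z_k-\beta R_{k-1}z_{k-1}\quad(k\ge1).
\]
Identify $k$ with $(k,0,\dots,0)\in\Z^N$. The maps in (iv) then give $i:\cZ\to Y^2(U)$ and $j:Y^2(U)\to\cZ$ with $ji=I$. Put $A=I+i(T-I)j$. With respect to $Y^2(U)=i\cZ\oplus\ker j$ we have $A\cong T\oplus I$, and all $P_n$ respect this decomposition.

By (i) and (ii), for $z\in Z_k$ there is $z'\in Z_k$ with $\pi_kz'=\pi_kz$ and $\|z'\|\le2\|\pi_kz\|$. Applying (i) to $z-z'$ we get
\begin{equation}\label{eq:contract}
\|R_kz\|\le\tfrac12\|z\|+3\|\pi_kz\| .
\end{equation}

\emph{$A$ is bounded below.} Let $y=Tz$ and $u_k=\pi_kz_k$. Then $u_k-\beta u_{k-1}=\pi_ky_k$ for $k\ge1$, so that $\beta\|u\|\le\|u\|+\|y\|$ in the $\ell^2$ norms. Thus $\|u\|\le2\|y\|$. By \eqref{eq:contract}, $\|z\|\le\|y\|+\frac34\|z\|+\frac92\|u\|$, whence $\|z\|\le40\|y\|$.

\emph{$\nue(A^*)>0$.} Given $y\in\cZ$, put $u_k=-\sum_{l>k}\beta^{k-l}\pi_ly_l$. This sequence is square summable, and $u_k-\beta u_{k-1}=\pi_ky_k$ for $k\ge1$. Choose $z_0$ with $\pi_0z_0=u_0$, and define $z_k=y_k+\beta R_{k-1}z_{k-1}$ for $k\ge1$. Inductively $\pi_kz_k=u_k$, so that
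\[
\|z_k\|\le\|y_k\|+\tfrac34\|z_{k-1}\|+\tfrac92\|u_{k-1}\| .
\]
Hence $z\in\cZ$, and $(Tz)_k=y_k$ for $k\ge1$. It follows that $Q_0A$ maps onto $\im Q_0$, so $A^*$ is bounded below on $\im Q_0$.

\emph{$A$ is not invertible at infinity.} Otherwise $Q_nAB=Q_n$ for some $n$ and some bounded $B$ \cite[Lemma 5.3]{CL}. Let $k>n$. Regard $y\in Z_k$ as an element of $\cZ$, and put $z=jBiy$. Then $u_l=\pi_lz_l$ satisfies
\[
u_l-\beta u_{l-1}=\delta_{lk}\,\pi_ky\qquad(l>n).
\]
As $(u_l)$ is bounded, $u_k=0$, and so $-\beta^{k-n}u_n=\pi_ky$. Thus $Sy:=-\beta^{k-n}z_n$ defines a linear map $S:Z_k\to Z_n$ with $\pi_nS=\pi_k$ and $\|S\|\le\|jBi\|\beta^{k-n}$.

The operator $G=SR_{k-1}\cdots R_n$ on $Z_n$ satisfies $\pi_nG=\pi_n$. Its norm on $E=\ker\pi_n$ is at most $\|jBi\|(3/4)^{k-n}$, which is less than $1$ for large $k$. Then $I-G$ maps $Z_n$ into $E$ and is invertible on $E$. So $((I-G)|_E)^{-1}(I-G)$ is a bounded projection onto $E$. As $\pi_n$ is surjective, this contradicts (iii).
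\end{proof}

The difficulty is to satisfy (iv) with $U=\ell^q$. For this we use a theorem of Rosenthal.
\begin{itemize}
\item[(F6)] For $2<q<\infty$ there is a constant $C_q$ with the following property. For all $n\in\N$ and $w>0$, the space $\C^n$ with norm $\max(\|\cdot\|_q,w\|\cdot\|_2)$ is $C_q$-isomorphic to a $C_q$-complemented subspace of $\ell^q$ \cite[Theorems 3 and 4]{Ro}.
\end{itemize}
For $w\le1$ the subspace is spanned by $n$ independent symmetric three-valued random variables, which can be defined on a finite probability space. For $w>1$ the norm is a multiple of that for $w=1$.

Our construction produces uncomplemented Hilbertian subspaces in the duals of these spaces. In that respect it is related to the work of Bennett, Dor, Goodman, Johnson and Newman \cite{BDGJN}. Property (ii) will come from a discrete uncertainty principle, in the spirit of \cite{DS}. Property (i) will come from a random walk which has a spectral gap although its steps are short.

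\begin{Lemma}\label{lem:construct}
If $2<q<\infty$, the hypotheses of Lemma \ref{lem:tower} can be satisfied with $U=\ell^q$.
\end{Lemma}

\begin{proof}
Fix $m\in\N$ for the moment, and put
\[
\theta=1-2/q,\qquad L=m^2,\qquad \tau=2^{-mL/2},\qquad t_k=\tau^{-\theta}2^{-(L+1)k}.
\]
The symbol $\E$ denotes the average over a finite set.

\emph{A family of unitaries.} Let $X$ be the additive group of $m\times m$ matrices over $\F_2$, and let $\mathbf 1\in X$ be the identity matrix. For $x\in X$ let $w_x$ be the Fourier multiplier on $\ell^2(\F_2^m\times\F_2^m)$ with symbol $(\xi,\eta)\mapsto(-1)^{\xi^Tx\eta}$. The convolution kernel of $w_{\mathbf 1}$ is $(a,b)\mapsto2^{-m}(-1)^{a^Tb}$. For $u,v\in\F_2^m$, the identity
\[
(-1)^{st}=\tfrac12\big(1+(-1)^s+(-1)^t-(-1)^{s+t}\big)\qquad(s,t\in\F_2)
\]
shows that $w_{uv^T}$ is half a signed sum of four translations. So its kernel has $\ell^1$ norm at most $2$.

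Let $W_x=w_x^{\otimes L}$, acting on $H_m=\ell^2(\F_2^{2mL})$. These operators are unitary, and
\begin{equation}\label{eq:W}
W_xW_{x'}=W_{x+x'},\qquad W_x^2=I,\qquad \|W_{uv^T}\|_{q\to q}\le2^L,\qquad\|W_{\mathbf 1}\|_{1\to\infty}=\tau^2 .
\end{equation}

\emph{The spaces and maps.} For $f:X\to H_m$ and $s\in\{2,q\}$ put $|f|_s=(\E_x\|W_xf(x)\|_s^s)^{1/s}$. Note that $|f|_2^2=\E_x\|f(x)\|_2^2$. Let $Z_{k,m}$ be the space of all such $f$, with norm $\max(|f|_2,t_k|f|_q)$. Define
\[
\pi f=\E_xf(x),\qquad (Rf)(x)=\E_{u,v\in\F_2^m}\,f(x+uv^T).
\]
Then $\pi:Z_{k,m}\to H_m$ is a contraction and $\pi R=\pi$.

\emph{Property (i).} For $\gamma\in X$, the averaging that defines $R$ multiplies the character $x\mapsto(-1)^{\operatorname{tr}(\gamma^Tx)}$ by
\[
\E_{u,v}(-1)^{u^T\gamma v}=2^{-\operatorname{rank}\gamma}.
\]
Hence $|Rf|_2\le|f|_2$ always, and $|Rf|_2\le\frac12|f|_2$ if $\pi f=0$. Next, $W_xf(x+z)=W_zW_{x+z}f(x+z)$ for $z\in X$, so \eqref{eq:W} gives $|Rf|_q\le2^L|f|_q$. That is, $t_{k+1}|Rf|_q\le\frac12t_k|f|_q$. Thus $R:Z_{k,m}\to Z_{k+1,m}$ is a contraction, with norm at most $\frac12$ on $\ker\pi$.

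\emph{Property (ii).} Let $y\in H_m$ with $\|y\|_2=1$. Divide $X$ into pairs $\{x,x+\mathbf 1\}$, and select one $x$ from each pair. Write $W_xy=a+b$, where $b$ consists of the coordinates of modulus greater than $\tau$. Then $\|a\|_\infty\le\tau$ and $\|b\|_1\le1/\tau$, so that $\|W_{\mathbf 1}b\|_\infty\le\tau$. Since $a$ and $W_{\mathbf 1}b$ have $\ell^2$ norm at most $1$, both have $\ell^q$ norm at most $\tau^\theta$.

Put $f(x)=2W_xa$ and $f(x+\mathbf 1)=2W_xb$. The average of $f$ over each pair is $y$, so $\pi f=y$. Moreover $W_xf(x)=2a$ and $W_{x+\mathbf 1}f(x+\mathbf 1)=2W_{\mathbf 1}b$. Therefore $|f|_2\le2$ and $t_0|f|_q\le2$.

\emph{Right inverses are large.} Let $\sigma:H_m\to Z_{k,m}$ be linear with $\pi\sigma=I$, and write $\sigma_xy=(\sigma y)(x)$. As $\E_x\sigma_x=I$, some $\sigma_x$ has trace of modulus at least $\dim H_m$. The matrix $W_x\sigma_xW_x$ has the same trace, so one of its diagonal entries has modulus at least $1$. If $e$ is the corresponding coordinate vector, then $y=W_xe$ is a unit vector with $\|W_x\sigma_xy\|_q\ge1$. Since $X$ has $2^{m^2}$ elements,
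\begin{equation}\label{eq:large}
\|\sigma\|\ge t_k2^{-m^2/q}=2^{\theta m^3/2-(m^2+1)k-m^2/q}.
\end{equation}
For each fixed $k$ this tends to infinity with $m$.

\emph{Conclusion.} Let $Z_k$ and $H$ be the $\ell^q$-sums over $m$ of $Z_{k,m}$ and $H_m$. Let $R_k$ and $\pi_k$ act on each summand as $R$ and $\pi$. Properties (i) and (ii) are inherited. A bounded right inverse of $\pi_k$ would compress to uniformly bounded right inverses on the summands, so \eqref{eq:large} gives (iii). Finally, up to a scalar factor, $f\mapsto(W_xf(x))_{x\in X}$ is an isometry of $Z_{k,m}$ onto one of the spaces in (F6). An $\ell^q$-sum of copies of $\ell^q$ is $\ell^q$, so (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
(a)$\Rightarrow$(b). For $2<q<\infty$, the two lemmas give a band operator $A$ on $Y^2(\ell^q)$ which has $\nue(A)>0$ and $\nue(A^*)>0$ and is not invertible at infinity. By reflexivity $A^*$ has the same three properties, which covers $1<q<2$. The space $U$ contains a complemented copy of $\ell^q$, and we extend the operator by the identity on the complement. Its generalised limit operators are invertible by Corollary \ref{cor:all}. By (F3) and Corollary \ref{cor:pind} it is a counterexample for every $p$.

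(b)$\Rightarrow$(a). Let all generalised limit operators of $A$ be invertible. By Theorem \ref{thm:inf} we must show that their inverses have internal entries. These inverses are uniformly bounded. So every band operator close enough to $A$ also has invertible generalised limit operators, with nearby inverses. As the internal operators form a closed set, we may assume that $A$ is a band operator, of band width $w$ say. By (F3) we are then free to choose $p$.

Let $q\in\{2,\infty\}$ and choose $p=q$. Fix $h\to\infty$, and let $B=A^h$ and $0<c<\nu(B)$. Given $r$, the map $A_n:\im P_r\to\im P_{r+w}$ is bounded below by $c$ for most $n$. It then has a left inverse $S_n$ of norm at most $1/c$. For $q=2$ this follows by orthogonal projection onto its range. For $q=\infty$ it follows because $\im P_r$ is an $L^\infty$ space, so operators into it extend without increase of norm. The operator $S=(S_n)_\omega P_{r+w}$ has internal entries and satisfies $SBP_r=P_r$. Therefore
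\[
S=SBB^{-1}=P_rB^{-1}+SBQ_rB^{-1}.
\]
Now $\|S\|\le1/c$, and $\|Q_rB^{-1}P_k\|\to0$ as $r\to\infty$ for each $k$. So every entry of $B^{-1}$ is a norm limit of internal operators, and hence is internal.

Let $q=1$ and choose $p=2$. We have $\nue(A^*)>0$ and $\nue(A^{**})=\nue(A)>0$. By Corollary \ref{cor:all} and the case $q=\infty$, $A^*$ is invertible at infinity. Hence $A^{**}$ has a regulariser $C\in BDO(Y^2(U^{**}))$. The space $L^1(\mu)$ is complemented in its bidual; let $\Pi$ apply such a projection in each coordinate. Then $D=\Pi C|_Y$ lies in $BDO(Y)$, and
\[
DA-I=\Pi(CA^{**}-I)|_Y\in K(Y,\cP).
\]
Thus $(A^h)^{-1}=D^h$, which has internal entries.
\end{proof}

\section{Uniform Compactness and the Favard Condition}\label{sec:favard}

We return to an arbitrary Banach space $U$. A set $\mathcal K\subset L(U)$ is \emph{collectively compact} if the images of the unit ball under its members all lie in one compact set. The following notion is weaker.

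\begin{Definition}
A bounded set $\mathcal K\subset L(U)$ is \emph{uniformly compact} if, for every $\eps>0$, there is a $d$ such that the image of the unit ball under each $a\in\mathcal K$ can be covered by $d$ balls of radius $\eps$. The centres may depend on $a$. Let $UC(Y)$ be the set of $K\in BDO(Y)$ for which each diagonal is a uniformly compact set.
\end{Definition}

Replacing `uniformly' by `collectively' gives the smaller class $UM(Y)$ of \cite[Lemma 6.23]{CL}. Uniform compactness is preserved by sums, by uniform limits, and by multiplication on either side by bounded families. So $UC(Y)$ is a closed ideal of $BDO(Y)$. On $L^q(\R^N)$ it contains the convolutions with $L^1$ kernels. Hence it contains the ideal of integral operators studied in \cite[Chapter 8]{CL}, even when arbitrary $L^\infty$ coefficients are admitted.

Suppose that $a$ has a covering as in the definition, and let $f_1,\dots,f_d$ be norming functionals for the centres. Then $a$ has norm at most $2\eps$ on $\bigcap_i\ker(f_i\circ a)$, a subspace of codimension at most $d$. Consequently $a^*$ maps the unit ball to within $2\eps$ of a subspace of dimension at most $d$. It follows that $K^*\in UC(Y^*)$ if $K\in UC(Y)$ and $p\ne\infty$.

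The next lemma extends the count of dimensions in finite sections that Seidel \cite{Se2} used for $\dim U<\infty$.

\begin{Lemma}\label{lem:count}
Let $p\ne\infty$, and let $A=I+K$ be $\Phi_+$, with $K\in UC(Y)$. There are $c,d>0$ with the following property. If $F$ is a cube with $r^N$ points and $G\subset Y^*$ is a subspace whose elements $f$ are supported in $F$ and satisfy $\|A^*f\|\le c\|f\|$, then $\dim G\le dr^{N-1}$.
\end{Lemma}

\begin{proof}
Choose $c>0$ so that $A$ is bounded below by $4c$ on a closed subspace $Y_1$ of finite codimension. By (F4) there is a band operator $K'\in UC(Y)$ with $\|K-K'\|\le c$. Let $s\ge1$ bound the number of its non-zero diagonals.

Only $O(r^{N-1})$ entries $\kappa'_{ij}$ of $K'$ with $j\in F$ and $i\notin F$ are non-zero. For each of them, restrict $x(j)$ to a subspace of bounded codimension on which $\kappa'_{ij}$ has norm at most $c/s$. Intersecting with $Y_1$, we obtain a closed subspace $Z$ of $\im P_F$ on which $\|(I-P_F)K'x\|\le c\|x\|$. Its codimension $e$ in $\im P_F$ is at most $dr^{N-1}$, with $d$ independent of $F$. The operator $T=P_FAP_F$ then satisfies
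\[
\|Tx\|=\|Ax-(I-P_F)Kx\|\ge2c\|x\|\qquad(x\in Z).
\]

On $\im P_F$, $T$ is the identity plus a compact operator, so it has index zero. Hence $T(Z)$ also has codimension $e$, and its annihilator $G_0\subset(\im P_F)^*$ has dimension $e$. For $f\in G$ and $x\in Z$,
\[
|f(Tx)|=|f(Ax)|\le c\|f\|\|x\|\le\tfrac12\|f\|\|Tx\|,
\]
so that $\dist(f,G_0)\le\frac12\|f\|$. But every subspace of dimension greater than $\dim G_0$ contains an $f\ne0$ with $\dist(f,G_0)=\|f\|$ \cite[Lemma IV.2.3]{Kato}. Thus $\dim G\le e$.
\end{proof}

\begin{Theorem}\label{thm:favard}
Let $N=1$, $p\in\{0\}\cup[1,\infty]$ and $A=I+K$ with $K\in UC(Y)$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $A$ is Fredholm.
\item[(b)] $A$ is invertible at infinity.
\item[(c)] All generalised limit operators of $A$ are bounded below.
\item[(d)] $A$ is semi-Fredholm.
\end{itemize}
If $p\in\{0,\infty\}$ or $A\in\W$, they are also equivalent to
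\begin{itemize}
\item[(e)] All generalised limit operators of $A$ are injective on $Y^\infty(\hU)$.
\end{itemize}
For $A\in\W$ it holds, for every $p$, that $\spess(A)=\bigcup_{h\to\infty}\spp^\infty(A^h)$.
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b)$\Rightarrow$(c) follows from (F1) and Theorem \ref{thm:inf}. Since $\widetilde A=I$, Lemmas \ref{lem:min} and \ref{lem:phi}(i) give (c)$\Rightarrow$(d).

For (d)$\Rightarrow$(a), suppose first that $A$ is $\Phi_+$. By restricting to $Y^0(U)$ and using (F2), we may assume $p\ne\infty$. If $\nue(A)=0$, then (F5) provides finitely supported unit vectors $x_n$, with disjoint supports, such that $Ax_n\to0$. This would be a singular sequence, so $\nue(A)>0$.

Take $c,d$ from Lemma \ref{lem:count} and an integer $n>d$. If $\nue(A^*)=0$, we find in the same way unit vectors $f_1,\dots,f_n$, with finite disjoint supports, such that $\|A^*f_i\|\le c/n$. Any $f$ in their span has coefficients of modulus at most $\|f\|$, so $\|A^*f\|\le c\|f\|$. As $N=1$, this contradicts Lemma \ref{lem:count}. Hence $\nue(A^*)>0$, and $A$ is Fredholm by Lemma \ref{lem:phi}.

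Now suppose that $A$ is $\Phi_-$. If $p\ne\infty$, apply what we have just proved to $A^*$. If $p=\infty$, the adjoint of $A|_{Y^0(U)}$ is the restriction of $A^*$ to the closed subspace $Y^1(U^*)$ \cite[Lemma 6.16]{CL}. So $A|_{Y^0(U)}$ is $\Phi_-$, hence Fredholm, and (F2) applies.

For (e) we may take $p=0$, by (F2) and Theorem \ref{thm:fred}. Then (a)$\Rightarrow$(e) by the same two results, and (e)$\Rightarrow$(c) by Lemma \ref{lem:min}.

The equivalence of (a) and (e) applies to $\lambda I-A$ if $\lambda\ne1$. It applies for every $\lambda$ if $\dim U<\infty$, since then $UC(Y)=BDO(Y)$. If $\dim U=\infty$, then $\nue(K)=0$ because each $KP_{\{j\}}$ is compact. So $\lambda=1$ belongs to both sides of the last formula, by Lemma \ref{lem:min} and Theorem \ref{thm:fred}.
\end{proof}

\begin{Example}
Compactness of the individual entries is not enough. Let $U=\ell^2(\N)$ with basis $(e_j)$. Let $\Pi_m$ be the coordinate projection onto the span of $e_1,\dots,e_m$, with $\Pi_m=0$ for $m\le0$. The operator $Ax(m)=x(m)-2\Pi_mx(m-1)$ on $\ell^2(\Z,U)$ has a left inverse in $\W$, namely
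\[
By(m)=(I-\Pi_{m+1})y(m)-\sum_{k\ge1}2^{-k}\Pi_{m+1}y(m+k).
\]
So (c), (d) and (e) hold. But for each $j$, the sequence equal to $2^{-m}e_j$ for $m\ge j-1$, and to zero otherwise, lies in $\ker A^*$. Thus $A$ is not Fredholm.
\end{Example}

\section{Collective Compactness and Weak Limit Operators}\label{sec:weak}

Let $A=I+K$ with $K\in UM(Y)$, and let $h\to\infty$. By collective compactness, each entry of $K^h$ maps $\hU$ into $U$. By (F4), $K^h$ therefore maps $Y^p(\hU)$ into $Y$. We call $A^h|_Y$ a \emph{weak limit operator} of $A$, and write $\sw(A)$ for the set of these operators. Each of them is again in $I+UM(Y)$.

The entries of $A^h|_Y$ are the strong limits along $\omega$ of the entries of $A_n$, so no ultrapower is needed to describe them. If $U$ is separable, no ultrafilter is needed either. A diagonal argument shows that $\sw(A)$ then consists of all entrywise strong limits of sequences $V_{-g(n)}AV_{g(n)}$ with $g\to\infty$. By (F4), for such sequences this is the convergence $\stackrel s\to$ proposed in Problem 2 of \cite[Chapter 9]{CL}.

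Adapting a notion of Muhamadiev (see \cite[\S5.3]{CL}), we call $A$ \emph{weakly recurrent} if $\sw(B)=\sw(A)$ for every $B\in\sw(A)$. The almost periodic operators of \cite[Theorem 6.38]{CL} have this property.

\begin{Theorem}\label{thm:weak}
Let $N\in\N$, $p\in\{0\}\cup[1,\infty]$ and $A=I+K$ with $K\in UM(Y)$.

\textbf{a)} $A$ is Fredholm iff it is invertible at infinity iff all $B\in\sw(A)$ are invertible. The inverses are then uniformly bounded. Moreover,
\[
\spess(A)=\bigcup_{B\in\sw(A)}\spec(B).
\]

\textbf{b)} Suppose that $p\in\{0,\infty\}$ or $A\in\W$. Suppose also that $N=1$ or that $A$ is weakly recurrent. Then $A$ is Fredholm iff all $B\in\sw(A)$ are injective on $Y^\infty(U)$.
\end{Theorem}

\begin{proof}
a) Let $B=A^h|_Y$. Since $K^h$ takes its values in $Y$, the equation $A^hx=y$ holds iff $x-y\in Y$ and $B(x-y)=-K^hy$. Hence $A^h$ and $B$ have the same kernel, and one is surjective iff the other is. As $\widetilde A=I$, the equivalences follow from (F1) and Theorems \ref{thm:fred} and \ref{thm:inf}. The uniform bound follows from Corollary \ref{cor:all}.

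This also proves the formula at every $\lambda\ne1$. If $\dim U=\infty$, then $1$ belongs to both sides, because $K$ and $B-I$ have compact columns. If $\dim U<\infty$, the formula is \eqref{eq:spess}.

b) We may take $p=0$. Necessity follows from a). For sufficiency, the argument in a) shows that all generalised limit operators are injective on $Y^\infty(\hU)$. If $N=1$, Theorem \ref{thm:favard} completes the proof.

For general $N$, Lemmas \ref{lem:min} and \ref{lem:phi} show that $\nue(A)>0$ and that $A$ is $\Phi_+$. Take $c,d$ from Lemma \ref{lem:count}. We claim that for each $n$ there is a point $h(n)$ with
\[
|h(n)|>n,\qquad\nu(A^*|h(n)+\{|m|\le n\})\ge c .
\]
If not, tile a cube of side $s(2n+1)$, lying in $\{|m|>n\}$, by $s^N$ cubes of radius $n$. Each tile supports a unit vector $f$ with $\|A^*f\|<c$. Because $Y^*=Y^1(U^*)$, the inequality $\|A^*f\|\le c\|f\|$ holds on the span of these vectors. So $s^N\le d\,(s(2n+1))^{N-1}$, which is false for large $s$.

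For this $h$, \eqref{eq:basic} and Lemma \ref{lem:dual} show that $A^h$ is invertible. So $B=A^h|_Y$ is invertible. By a), applied to $B$, all members of $\sw(B)=\sw(A)$ are invertible. By a) again, $A$ is Fredholm.
\end{proof}

\begin{Example}
Strong limits do not suffice for $K\in UC(Y)$. Let $N=1$ and $U=\ell^2(\N)$. Let $Kx(m)$ be minus the coordinate projection of $x(m)$ onto $\C e_m$ if $m\ge1$, and zero otherwise. The entries of $K$ have rank at most one, so $K\in UC(Y)$. Along every sequence tending to infinity, the translates of $A=I+K$ converge entrywise strongly to $I$. Yet $\ker A$ is infinite-dimensional.
\end{Example}

For $N\ge2$, part b) fails without some condition such as recurrence, even for $U=\C$ \cite[Example 4.1]{Se2}.

\section{Some Open Problems}

\emph{1. For which Banach spaces $U$ does statement (a) of Theorem \ref{thm:Lq} hold?} Our proof shows that it fails whenever $U$ has a complemented subspace isomorphic to $\ell^q$ with $q\in(1,\infty)\setminus\{2\}$. We do not know the answer for $U=C[0,1]$.

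\emph{2. Can the index be recovered without richness?} Theorem \ref{thm:weak} determines Fredholmness from $\sw(A)$. We have not addressed whether the known index formulas for $N=1$ (see \cite[\S1.2]{CL}) carry over to weak limit operators.

\begin{thebibliography}{99}

\bibitem{BDGJN} G. Bennett, L. E. Dor, V. Goodman, W. B. Johnson and C. M. Newman, On uncomplemented subspaces of $L_p$, $1<p<2$, \emph{Israel J. Math.} 26 (1977), 178--187.

\bibitem{BHW} J. J. Buoni, R. Harte and T. Wickstead, Upper and lower Fredholm spectra, \emph{Proc. Amer. Math. Soc.} 66 (1977), 309--314.

\bibitem{CL08} S. N. Chandler-Wilde and M. Lindner, Sufficiency of Favard's condition for a class of band-dominated operators on the axis, \emph{J. Funct. Anal.} 254 (2008), 1146--1159.

\bibitem{CL} S. N. Chandler-Wilde and M. Lindner, \emph{Limit Operators, Collective Compactness, and the Spectral Theory of Infinite Matrices}, Mem. Amer. Math. Soc. 210 (2011), no. 989; arXiv:1005.0166.

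\bibitem{DS} D. L. Donoho and P. B. Stark, Uncertainty principles and signal recovery, \emph{SIAM J. Appl. Math.} 49 (1989), 906--931.

\bibitem{GQW} L. Guo, J. Qian and Q. Wang, A nonstandard analysis approach to limit operators and Fredholmness in Roe-like algebras, preprint, 2024.

\bibitem{HLS} R. Hagger, M. Lindner and M. Seidel, Essential pseudospectra and essential norms of band-dominated operators, \emph{J. Math. Anal. Appl.} 437 (2016), 255--291; arXiv:1504.00540.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LS} M. Lindner and M. Seidel, An affirmative answer to a core issue on limit operators, \emph{J. Funct. Anal.} 267 (2014), 901--917; arXiv:1401.1300.

\bibitem{MS} J. L. Massera and J. J. Sch\"affer, \emph{Linear Differential Equations and Function Spaces}, Academic Press, 1966.

\bibitem{RRS} V. S. Rabinovich, S. Roch and B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

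\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} 8 (1970), 273--303.

\bibitem{Sa} B. N. Sadovskii, Limit-compact and condensing operators, \emph{Russian Math. Surveys} 27 (1972), 85--155.

\bibitem{Se1} M. Seidel, Fredholm theory for band-dominated and related operators: a survey, \emph{Linear Algebra Appl.} 445 (2014), 373--394; arXiv:1307.1635.

\bibitem{Se2} M. Seidel, On semi-Fredholm band-dominated operators, \emph{Integral Equations Operator Theory} 83 (2015), 35--47; arXiv:1407.8104.

\bibitem{SW} J. \v Spakula and R. Willett, A metric approach to limit operators, \emph{Trans. Amer. Math. Soc.} 369 (2017), 263--308; arXiv:1408.0678.

\bibitem{Zh} J. Zhang, Extreme cases of limit operator theory on metric spaces, \emph{Integral Equations Operator Theory} 90 (2018); arXiv:1807.09473.

\end{thebibliography}

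\end{document}
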